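# A short proof of strong ill-posedness for the 2D Euler equations in logarithmically refined critical Sobolev spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cozzi, Harrison and Radke proved that the planar Euler equations are strongly ill-posed in $H^{2,\alpha}$ for $0<\alpha\le 1/2$. We give a short proof whose only outside inputs are classical well-posedness and Yudovich's uniqueness theorem. A vortex bubble of diameter $r$ and unit norm has amplitude about $|\log r|^{-\alpha}$, which tends to zero with $r$. The $L^2$ energy inequality therefore suffices to show that it is transported passively. The same proof covers every unbounded, nondecreasing, slowly varying weight below the well-posedness threshold of Harrison and Radke.

## 1. Introduction

We consider
$$
\partial_tu+u\cdot\nabla u+\nabla p=0,\qquad \operatorname{div}u=0\qquad\text{on }[0,\infty)\times\mathbb R^2, \tag{E}
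$$
with vorticity $\omega=\partial_1u_2-\partial_2u_1$. For a weight $\psi\ge0$ and $v\in L^2(\mathbb R^2)$, put
$$
\|v\|_{H^{2,\psi}}^2=\|v\|_2^2+\int|\xi|^4\psi(|\xi|)^2|\hat v(\xi)|^2\,d\xi\ \in[0,\infty].
$$
We use the unitary Fourier transform; other normalizations give equivalent norms. The space $H^{2,\alpha}$ corresponds to $\psi(s)=\log_2^\alpha(1+s)$.

**Theorem A** ([CHR, Theorem 1.1]). *Let $0<\alpha\le1/2$ and $\varepsilon>0$. There is $u_0\in H^{2,\alpha}\cap C^\infty(\mathbb R^2)$ with $\|u_0\|_{H^{2,\alpha}}<\varepsilon$ such that the unique smooth solution of* (E) *satisfies $\limsup_{t\to0^+}\|u(t)\|_{H^{2,\alpha}}=\infty$.*

As in [CHR], uniqueness refers to the Yudovich class, recalled in (F2) below.

### Previous work

Bourgain and Li [BL] proved strong ill-posedness in $H^2$, the case $\alpha=0$. Their plan has three steps: create a large Lagrangian deformation, turn it into norm inflation by a perturbation, and glue infinitely many such solutions together.

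Shorter proofs in the unweighted critical spaces were given by Elgindi and Jeong [EJ] on $\mathbb T^2$, and by Kim and Jeong [KJ] in dimensions $d\ge3$. They use versions of the Kiselev–Šverák key lemma to track particles, and their data exhibiting instantaneous loss of regularity are not smooth.

The only proof of Theorem A known to me is that of [CHR], which follows the plan of [BL]. The range of $\alpha$ is sharp. Harrison and Radke [HR] proved global well-posedness in $H^{2,\psi}$ for continuous, nondecreasing, slowly varying $\psi$ with $\sum_j\psi(2^j)^{-2}<\infty$. Ill-posedness for general weights on the other side of this threshold is left for future work in [CHR].

### What is new

We give a much shorter proof of Theorem A. It uses only that $\psi:[0,\infty)\to[0,\infty)$ is nondecreasing, that $\psi(1)>0$, and that

- **(W1)** $\psi(\lambda s)\le C(1+s)\psi(\lambda)$ for all $\lambda\ge1$ and $s\ge0$;
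- **(W2)** $\sum_{j\ge0}\psi(2^j)^{-2}=\infty$;
- **(W3)** $\psi(s)\to\infty$ as $s\to\infty$.

**Theorem B.** *Let $\psi$ be such a weight and let $\varepsilon>0$. There is a solution $u\in C^\infty([0,\infty)\times\mathbb R^2)$ of* (E) *with*
$$
\|u(0)\|_{H^{2,\psi}}<\varepsilon,\qquad \limsup_{t\to0^+}\|u(t)\|_{H^{2,\psi}}=\infty .
$$
*It has finite energy, belongs to the Yudovich class, and is the only solution in that class with initial velocity $u(0)$.*

Theorem B contains Theorem A. For $\psi(s)=\log_2^\alpha(1+s)$ with $0<\alpha\le 1/2$, (W1) follows from Bernoulli's inequality $1+\lambda s\le(1+\lambda)^{1+s}$. (W2) holds because $\psi(2^j)^2\le j+1$, and (W3) holds because $\alpha>0$.

We keep the three-step plan and the Bourgain–Li deformation argument (Lemma 2). The technical parts are replaced as follows.

| Task | In [CHR] | Here |
|---|---|---|
| Smallness of the data | A real-variable characterization of the norm due to Brué and Nguyen, cross-term estimates, and a logarithmic interpolation inequality | One Cauchy–Schwarz inequality (Lemma 1) |
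| Norm inflation | An oscillating perturbation, quantitative nonstationary phase, $W^{1,4}$ and $H^2$ bounds, and three stability estimates | One more copy of the same bump, the energy inequality, and a rescaling (Lemma 3) |
| Gluing | The patching result [BL, Proposition 5.3], which is quoted | Arzelà–Ascoli and one test function per piece (Section 5) |

Several of the ideas have precedents. The stretching of small-scale vorticity by larger scales is the mechanism of [EJ]. Comparing with an approximate solution in a low norm is familiar, for example from [CMO]. In their study of $W^{3,1}$, Ban, Guo and Zhang [BGZ] use weak concentrated packets that follow the linearized flow, justified there by a high-order bootstrap. They also use far-field superposition and lower semicontinuity. No result of these papers, or of [BL] or [CHR], is used in the proof.

## 2. Notation and classical facts

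Write $\langle\cdot,\cdot\rangle$ for the real $L^2$ inner product and $\tau_zf=f(\cdot-z)$. Write $|M|$ for the operator norm of a matrix. A $2\times2$ matrix with determinant one satisfies $|M^{-1}|=|M|$. With $x^\perp=(-x_2,x_1)$, set
$$
Kf(x)=\frac1{2\pi}\int\frac{(x-y)^\perp}{|x-y|^2}f(y)\,dy,\qquad 
[f]^2=\int|\xi|^2\psi(|\xi|)^2|\hat f(\xi)|^2\,d\xi .
$$
A divergence-free $u\in L^2$ has $|\hat\omega|=|\xi||\hat u|$, so
$$
\|u\|_{H^{2,\psi}}^2=\|u\|_2^2+[\omega]^2. \tag{1}
$$

Let $\mathcal D$ be the space of real $f\in C_c^\infty(\mathbb R^2)$ with $\int f=0$. For such $f$, the velocity $Kf$ lies in every $H^m$. We measure data by the translation-invariant norm
$$
N(f)=[f]+\|Kf\|_2+\|f\|_1+\|f\|_\infty .
$$

Call a solution of (E) *regular* if $u$, $\nabla p$ and all their space-time derivatives lie in $L^\infty([0,T];L^2)$ for every $T$. We use two classical results.

**(F1) Smooth solutions** ([KP], [MB, Chapter 3]). Every divergence-free $u_0\in\bigcap_mH^m$ generates a unique global regular solution. For $m\ge3$, $\sup_{t\le T}\|u(t)\|_{H^m}$ is bounded in terms of $m$, $T$ and a bound for $\|u_0\|_{H^m}$. The energy is conserved, and $\omega(t)=\omega(0)\circ X_t^{-1}$, where $X_t$ is the area-preserving flow of $u$.

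**(F2) Uniqueness** ([Y]; see also [Ch, Chapter 5]). The equation $\partial_t\omega+K\omega\cdot\nabla\omega=0$ has at most one weak solution with given initial value in the *Yudovich class* $L^\infty_{\rm loc}([0,\infty);L^1\cap L^\infty)$.

For $f\in\mathcal D$, let $u^f$ and $\omega^f$ denote the regular solution with initial vorticity $f$. Since $\nabla u^f$ is bounded on bounded time intervals, so are $DX_t$ and $DX_t^{-1}$.

The difference $v=\tilde u-u$ of two regular solutions satisfies $\frac12\frac d{dt}\|v\|_2^2=-\int(v\cdot\nabla u)\cdot v$. This gives the energy inequality
$$
\|\tilde u(t)-u(t)\|_2\le\|\tilde u(0)-u(0)\|_2\,\exp\int_0^t\|\nabla u(s)\|_\infty\,ds. \tag{2}
$$
No derivative of $\tilde u$ appears on the right.

## 3. Small data with large deformation

Fix a nonzero $\chi\in C_c^\infty((1,2))$ with $\chi\ge0$. For $j\ge0$, define
$$
b(x)=x_1x_2\,\chi(|x|),\qquad a_j=\frac1{\psi(2^j)},\qquad b_j(x)=a_j\,b(2^jx).
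$$
The bubbles $b_j$ belong to $\mathcal D$ and have disjoint supports. All our data are linear combinations of their translates.

**Lemma 1.** *There is $C_0$ such that every finite sum $f=\sum c_jb_j$ with real coefficients satisfies $N(f)\le C_0\big(\sum c_j^2\big)^{1/2}$.*

*Proof.* By scaling, $\|b_j\|_1+\|Kb_j\|_2=Ca_j4^{-j}$. Since $a_j\le a_0$ and the supports are disjoint, the last three terms of $N(f)$ are at most $C\max|c_j|$.

Let $h(\xi)=|\xi|^2|\hat b(\xi)|$. Then $h(\xi)\le C\min(|\xi|,|\xi|^{-1})$, so $\sum_jh(2^{-j}\xi)\le C$. By Cauchy–Schwarz,
$$
|\xi|^4|\hat f(\xi)|^2\le\Big(\sum_j|c_j|\,a_j\,h(2^{-j}\xi)\Big)^2\le C\sum_jc_j^2a_j^2\,h(2^{-j}\xi).
$$
Multiply by $\psi(|\xi|)^2$ and integrate against the dilation-invariant measure $d\xi/|\xi|^2$. Using (W1), we get
$$
[f]^2\le C\sum_jc_j^2a_j^2\int\psi(2^j|\xi|)^2|\hat b(\xi)|\,d\xi
\le C\sum_jc_j^2\int(1+|\xi|)^2|\hat b(\xi)|\,d\xi .
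$$
The last integral is finite because $b\in C_c^\infty$. ∎

Multiplying $\chi$ by a positive constant, we assume from now on that $C_0=1$. The next lemma is the argument of Bourgain and Li, in a crude form that is enough for us.

**Lemma 2.** *For all $\delta,\Lambda>0$ there are $f\in\mathcal D$, $t\in(0,\delta]$ and $x_0\in\mathbb R^2$ such that $N(f)\le\delta$ and the flow of $u^f$ satisfies $|DX_t(x_0)|>\Lambda$.*

*Proof.* Put
$$
S_J=\Big(\sum_{j=0}^Ja_j^2\Big)^{1/2},\qquad f=\frac\delta{S_J}\sum_{j=0}^Ja_jb_j,\qquad I(g)=\frac1\pi\int\frac{x_1x_2}{|x|^4}\,g(x)\,dx .
$$
Lemma 1 gives $N(f)\le\delta$. The functional $I$ is dilation invariant, so $I(f)=\delta S_JI(b)$, and $I(b)>0$. Write $u=u^f$, $\omega=\omega^f$ and
$$
L=\sup\{|DX_t(x)|:\ 0<t\le\delta,\ x\in\mathbb R^2\}\in[1,\infty).
$$

The function $f$ is odd in each variable. By uniqueness so is $\omega(t)$, and therefore $u_i=0$ on $\{x_i=0\}$ for $i=1,2$. Hence $X_t$ fixes the origin and maps each axis and each quadrant onto itself. For $t\le\delta$, both $X_t$ and $X_t^{-1}$ are $L$-Lipschitz. Comparing distances to the origin and to the axes, we see that $y=X_t(x)$ satisfies
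$$
|y|\le L|x|,\qquad |y_i|\ge|x_i|/L,\qquad \operatorname{sgn}y_i=\operatorname{sgn}x_i .
$$

Since $\omega(t)$ vanishes near the origin, we may differentiate $u=K\omega$ there under the integral sign. Changing variables and using $x_1x_2f(x)\ge0$, we obtain
$$
\partial_1u_1(t,0)=I(\omega(t))=\frac1\pi\int\frac{y_1y_2}{|y|^4}\bigg|_{y=X_t(x)}f(x)\,dx\ \ge\ L^{-6}I(f).
$$
The matrix $Du(t,0)$ is diagonal, and $\frac d{dt}DX_t(0)=Du(t,0)\,DX_t(0)$. Therefore
$$
\ln L\ge\int_0^\delta\partial_1u_1(t,0)\,dt\ge\delta L^{-6}I(f).
$$
Thus $L^7\ge\delta^2I(b)S_J$. By (W2), $L>\Lambda$ when $J$ is large. ∎

## 4. A small bubble is passive

Let $\kappa=\min_{|e|=1}\|e\cdot\nabla b\|_2$. This number is positive, since $b$ is nonzero and compactly supported.

**Lemma 3.** *Fix $f\in\mathcal D$, $x_0\in\mathbb R^2$ and $t,\delta>0$. Let $X$ be the flow of $u^f$, let $M=DX_t(x_0)$, and let $f_j=f+\delta\,\tau_{x_0}b_j$. Then*
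$$
\liminf_{j\to\infty}\ [\omega^{f_j}(t)-\omega^f(t)]^2\ \ge\ \delta^2\big(\kappa^2|M|^2-\|b\|_2^2\big).
$$

*Proof.* Write $\lambda=2^j$ and $a=\delta/\psi(\lambda)$, so that $f_j(x)=f(x)+a\,b(\lambda(x-x_0))$. By (W3), $a\to0$ as $j\to\infty$. Let $(u,\omega)$ and $(\tilde u,\tilde\omega)$ be the solutions with data $f$ and $f_j$. Constants $C$ may depend on $f$, $t$ and $\delta$, but not on $j$.

*Step 1: comparison with passive transport.* Let $\theta(s)=f_j\circ X_s^{-1}$ be the perturbed datum carried by the unperturbed flow. For $0\le s\le t$, inequality (2) and the chain rule give
$$
\|\tilde u(s)-u(s)\|_2\le Ca\lambda^{-2},\qquad \|\nabla\theta(s)\|_\infty\le C(1+a\lambda).
$$
The difference $\tilde\omega-\theta$ vanishes at $s=0$ and solves
$$
(\partial_s+\tilde u\cdot\nabla)(\tilde\omega-\theta)=(u-\tilde u)\cdot\nabla\theta .
$$
Since $\tilde u$ is divergence free,
$$
\|\tilde\omega(t)-\theta(t)\|_2\le\int_0^t\|u-\tilde u\|_2\,\|\nabla\theta\|_\infty\,ds\le Ca\lambda^{-2}(1+a\lambda). \tag{3}
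$$

*Step 2: rescaling.* Define $Zg(y)=a^{-1}g\big(X_t(x_0)+y/\lambda\big)$. Then $\|Zg\|_2=(\lambda/a)\|g\|_2$, so (3) gives
$$
\|Z(\tilde\omega(t)-\theta(t))\|_2\le C(\lambda^{-1}+a)\longrightarrow0 .
$$
On the other hand, for every $y$,
$$
Z(\theta(t)-\omega(t))(y)=b\Big(\lambda\big(X_t^{-1}(X_t(x_0)+y/\lambda)-x_0\big)\Big)\longrightarrow b(M^{-1}y).
$$
These functions are bounded by $\|b\|_\infty$ and supported in $\{|y|\le2\|DX_t\|_\infty\}$, so they also converge in $L^2$. Adding the two limits,
$$
w_j:=Z(\tilde\omega(t)-\omega(t))\longrightarrow w:=b\circ M^{-1}\qquad\text{in }L^2 .
$$

*Step 3: the lower bound.* Since $\psi$ is nondecreasing, $a\,\psi(\lambda|\xi|)\ge\delta$ for $|\xi|\ge1$. By scaling, for any $R>1$,
$$
[\tilde\omega(t)-\omega(t)]^2=a^2\int|\xi|^2\psi(\lambda|\xi|)^2|\hat w_j|^2\,d\xi\ \ge\ \delta^2\int_{1\le|\xi|\le R}|\xi|^2|\hat w_j|^2\,d\xi .
$$
Let $j\to\infty$ and then $R\to\infty$. The lower limit in the statement is at least
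$$
\delta^2\int_{|\xi|\ge1}|\xi|^2|\hat w|^2\,d\xi\ \ge\ \delta^2\big(\|\nabla w\|_2^2-\|w\|_2^2\big).
$$
As $\det M=1$, we have $\|w\|_2=\|b\|_2$. Choose a unit vector $e$ with $|M^{-1}e|=|M^{-1}|=|M|$. Then
$$
\|\nabla w\|_2\ge\|e\cdot\nabla w\|_2=\|(M^{-1}e)\cdot\nabla b\|_2\ge\kappa|M|,
$$
which completes the proof. ∎

**Proposition 4 (norm inflation).** *For all $\delta,A>0$ there are $g\in\mathcal D$ and $t\in(0,\delta]$ with $N(g)\le2\delta$ and $[\omega^g(t)]>A$.*

*Proof.* Choose $\Lambda>0$ with $\delta^2(\kappa^2\Lambda^2-\|b\|_2^2)>4A^2$, and take $f,t,x_0$ from Lemma 2. By Lemma 3, $[\omega^{f_j}(t)-\omega^f(t)]>2A$ for some $j$. By the triangle inequality, either $g=f$ or $g=f_j$ satisfies $[\omega^g(t)]>A$. In both cases $N(g)\le2\delta$, since $N(b_j)\le 1$ by Lemma 1. ∎

## 5. Gluing

**Lemma 5.** *Let $f,g\in\mathcal D$. As $|z|\to\infty$, $u^{f+\tau_zg}\to u^f$ in $C^\infty_{\rm loc}([0,\infty)\times\mathbb R^2)$, and $\omega^{f+\tau_zg}(t)\rightharpoonup\omega^f(t)$ weakly in $L^2$ for each $t\ge0$.*

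*Proof.* The initial velocities $Kf+\tau_zKg$ are bounded in every $H^m$ and converge weakly in $L^2$ to $Kf$. By (F1), the solutions are bounded in $L^\infty([0,T];H^m)$ for all $m$ and $T$, uniformly in $z$. The same holds for $\nabla p$ and for all time derivatives of $u$ and $\nabla p$. Indeed, $\partial_tu$ and $\nabla p$ are the two Helmholtz projections of $-u\cdot\nabla u$, and $H^m$ is an algebra for $m\ge2$.

By Sobolev embedding and Arzelà–Ascoli, every sequence $|z_k|\to\infty$ has a subsequence along which $(u,\nabla p)$ converges in $C^\infty_{\rm loc}$. The limit solves (E) with initial velocity $Kf$, and it is regular by Fatou's lemma. By uniqueness it is $u^f$, which proves the first claim. The second follows because the vorticities are bounded in $L^2$. ∎

Call a real $\phi\in L^2$ *admissible* if $\langle h,\phi\rangle\le[h]$ for every real $h\in L^2$. Translates of admissible functions are admissible. If $h_0\in C_c^\infty$ is real and $[h_0]>0$, the formula
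$$
\hat\phi(\xi)=|\xi|^2\psi(|\xi|)^2\,\hat h_0(\xi)/[h_0] \tag{4}
$$
defines a real function $\phi$, which lies in $L^2$ by (W1). It satisfies $\langle h_0,\phi\rangle=[h_0]$, and it is admissible by Cauchy–Schwarz.

**Proof of Theorem B.** Put $F_0=0$. For $n\ge1$ we construct $F_n\in\mathcal D$, a time $t_n\in(0,1/n]$ and an admissible $\phi_n$ such that

- **(a)** $N(F_n-F_{n-1})\le2^{-n-1}\varepsilon$;
- **(b)** $\|u^{F_n}-u^{F_{n-1}}\|_{C^n([0,n]\times\{|x|\le n\})}\le2^{-n}$;
- **(c)** $\langle\omega^{F_n}(t_k),\phi_k\rangle>k$ for $1\le k\le n$.

Suppose the construction is complete up to $n-1$. Proposition 4 and (4) give $g\in\mathcal D$, $t_n\in(0,1/n]$ and an admissible $\phi$ with
$$
N(g)\le2^{-n-1}\varepsilon,\qquad\langle\omega^g(t_n),\phi\rangle>n .
$$
Set $F_n=F_{n-1}+\tau_zg$ and $\phi_n=\tau_z\phi$. Condition (a) holds for every $z$. By Lemma 5 and the induction hypothesis, (b) and the finitely many strict inequalities in (c) with $k<n$ hold for large $|z|$. For $k=n$, we translate back and apply Lemma 5 with the roles of the two data exchanged:
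$$
\langle\omega^{F_n}(t_n),\phi_n\rangle=\langle\omega^{g+\tau_{-z}F_{n-1}}(t_n),\phi\rangle\longrightarrow\langle\omega^g(t_n),\phi\rangle>n
\qquad(|z|\to\infty).
$$
So any sufficiently large $|z|$ completes step $n$.

By (b), $u^{F_n}$ converges in $C^\infty_{\rm loc}([0,\infty)\times\mathbb R^2)$ to a field $u$. The pressure gradients converge too, by the equation, so $u$ is a smooth solution of (E). By (a) and (1), the initial velocities $KF_n$ converge in $H^{2,\psi}$, and
$$
\|u(0)\|_{H^{2,\psi}}\le\varepsilon/2 .
$$

Conservation of energy and transport of vorticity give
$$
\|u^{F_n}(t)\|_2+\|\omega^{F_n}(t)\|_1+\|\omega^{F_n}(t)\|_\infty\le N(F_n)\le\varepsilon/2 . \tag{5}
$$
By Fatou's lemma the same bound holds for $u$ and its vorticity $\omega$. The field $u(t)-K\omega(t)$ is harmonic and lies in $L^2+L^4$, so it vanishes. Thus $u$ is a finite-energy solution in the Yudovich class, and it is unique in that class by (F2).

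Finally, by (5) the functions $\omega^{F_n}(t_k)$ are bounded in $L^2$, so they converge weakly to $\omega(t_k)$ as $n\to\infty$. By (1), admissibility and (c),
$$
\|u(t_k)\|_{H^{2,\psi}}\ge[\omega(t_k)]\ge\langle\omega(t_k),\phi_k\rangle\ge k\qquad\text{for every }k .
$$
Since $0<t_k\le1/k$, this proves Theorem B, and with it Theorem A. ∎

## 6. Remarks

1. **Essential supremum.** The vorticity $\omega$ is continuous in $(t,x)$ and bounded in $L^2$, so $t\mapsto\langle\omega(t),\phi_k\rangle$ is continuous. Hence $u\notin L^\infty((0,T);H^{2,\psi})$ for every $T>0$.

2. **The threshold for general weights.** Let $\psi$ be continuous, nondecreasing, positive on $(0,\infty)$ and slowly varying, as in [HR]. Then $\psi(2s)\le2\psi(s)$ for large $s$, and iterating gives (W1). If $\sum_j\psi(2^j)^{-2}$ converges, (E) is globally well-posed in $H^{2,\psi}$ by [HR]. If the sum diverges and $\psi$ is unbounded, Theorem B gives strong ill-posedness. If $\psi$ is bounded, our proof does not apply, but then $H^{2,\psi}=H^2$ and ill-posedness is the theorem of [BL]. So the condition of [HR] is sharp throughout this scale, which answers the question raised in [CHR] for these $L^2$-based spaces.
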